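# Exact topological phase diagram of networks with k ln k energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the condensed regime of the canonical ensemble of simple graphs with energy $E=-\sum_i k_i\ln k_i$. For every average degree and every temperature $T<1$, the free energy is determined rigorously up to $o(M)$, where $M$ is the number of edges. The low-temperature phase is a dense core whose edge density solves $p=1-e^{-p/T}$. For $\langle k\rangle<2$, the state known as the star phase splits into infinitely many phases with different numbers of equal hubs. These are separated by first order transitions that accumulate at $T=1$, so the order parameter $k_{\max}/M$ vanishes along an asymptotically linear staircase. We also locate the onset of condensation inside a critical window of width $1/\ln M$.

## I. Introduction

When the links of a network are rewired in the presence of noise, its structure reflects a competition between the advantage of a configuration and the number of ways to realize it. Statistical ensembles of graphs [1,2] make this competition precise. Palla, Derényi, Farkas and Vicsek [3,4] used them to describe *topological phase transitions*, in which cooling changes the global structure of a graph.

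Their richest example is the energy $E=-\sum_i k_i\ln k_i$. Simulations showed a dispersed graph, a state with a few stars, and an almost fully connected subgraph. An estimate of the free energy to order $M\ln M$ placed the first transition at $T=1$ and suggested a single step in the order parameter. At that order, however, stars and cliques have the same free energy. The number of stars and the position of the lower transition were therefore left undetermined.

Cambie and Mazzamurro [5] later proved that the ground state is a clique with at most one additional vertex. Mukherjee [6] obtained rigorous free energies for degree-dependent energies that do not cause condensation. Highly interconnected cores were found analytically in ensembles with broad degree distributions [7], and condensation was studied in the sparse two-star model [8]. Cook and Dembo [9] established clique and hub structures in models based on subgraph counts with diverging degrees. A cancellation at order $N\ln N$, similar to the one met below, occurs in a triangle-based model [10]. To our knowledge, the condensed phases of the $k\ln k$ ensemble have not been determined at any positive temperature.

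In this paper we determine them, with proofs. The free energy is given by a variational formula for all $\langle k\rangle$. It becomes explicit for all $T<1$ in the range $\langle k\rangle\le1$ considered in Ref. [3].

Section II defines the ensemble and the competing free energies, and Sec. III provides the counting tools. In Sec. IV we derive the free energy and the typical structure. Section V treats the transitions below $T=1$, Sec. VI treats the critical window, and Sec. VII gives a summary.

## II. Statistical mechanics of the ensemble

We consider labeled simple graphs $g$ with $N$ vertices and $M$ edges, in the limit $M/N\to\rho=\langle k\rangle/2\in(0,\infty)$. With $\beta=1/T$,

$$Z=\sum_g e^{\beta U(g)},\qquad U=-E=\sum_i k_i\ln k_i .$$

The order parameter is $\Phi_k=k_{\max}/M$. A property is *typical* if its probability tends to one. We write $H$ for Shannon entropy and $h(r)=-r\ln r-(1-r)\ln(1-r)$. Until Sec. VI, $\beta>1$ is held fixed as $N\to\infty$.

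The dense core will be described by

$$\psi=\max_{0<r\le1}\left[\frac{h(r)}r+\beta\ln r\right],\qquad \varphi_{\rm core}=\beta\ln2+\psi .\tag{1}$$

The derivative of the bracket is $[\beta r+\ln(1-r)]/r^2$. The unique maximizer is therefore the positive root of

$$p=1-e^{-\beta p},\tag{2}$$

and $\psi=(\beta-1)\ln p+\beta(1-p)>0$. The function $\varphi_{\rm core}(\beta)$ is convex, has derivative $\ln(2p)$, and tends to $1+\ln2$ as $\beta\to1$.

A state with stars will be described by a finite or infinite probability vector $w$, where $w_j$ is the fraction of edges held by hub $j$. Summing over finite sets $S$ of hubs, we define

$$\Xi(\xi)=\sum_S\prod_{j\in S}(|S|\xi_j)^\beta,\qquad 
\varphi(w)=\inf_{t>0}\left[\frac{\ln\Xi(tw)}\rho-\beta\ln t\right],\tag{3}$$

and $\varphi_{\rm star}=\sup_w\varphi(w)$. For $a$ equal hubs, with $\mu=t^\beta$, this becomes

$$\varphi_a=\inf_{\mu>0}\left[\frac1\rho\ln\sum_{k=0}^a\binom ak\left(\frac ka\right)^{\beta k}\mu^k-\ln\mu\right].\tag{4}$$

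For example, $\varphi_1=h(\rho)/\rho$ when $\rho<1$.

Every $\varphi(w)$ is nonincreasing in $\rho$, since $\Xi\ge1$. It is also nonincreasing in $\beta$. To see this, fix $\mu$ and use $\prod_{j\in S}|S|w_j\le1$, which follows from the inequality of arithmetic and geometric means.

## III. Counting methods

*III. A) Graphs with given degrees*

From Eq. (1) and $\ln(s/r)\le s/r-1$, for $r\in[0,1]$ and $s>0$,

$$h(r)+\beta r\ln s\le\psi r+\beta(s-r).\tag{5}$$

Set $\theta=e^{\beta-\psi}$. Collecting the terms in $r$ on the left and maximizing gives

$$\ln(1+\theta s^\beta)\le\beta s,\tag{6}$$

with equality for $s>0$ only at $s=p$.

Fix a labeled degree sequence with sum $2m$, and put $s_{ij}=k_ik_j/2m$. Then $\sum_{i<j}s_{ij}\le m$ and $U=m\ln(2m)+\sum_{ij\in g}\ln s_{ij}$. We bound the sum over graphs with these degrees by a sum over all edge sets, a standard device [11]:

$$\sum_g e^{\beta U}\le(2m)^{\beta m}\theta^{-m}\prod_{i<j}(1+\theta s_{ij}^\beta)\le m^{\beta m}e^{m\varphi_{\rm core}-\Delta}.\tag{7}$$

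Here $\Delta=\sum_{i<j}[\beta s_{ij}-\ln(1+\theta s_{ij}^\beta)]\ge0$.

Call a pair *weak* if $s_{ij}\le\eta$. On weak pairs, Eq. (6) remains true when $\theta$ is multiplied by $\Lambda=\beta\eta^{1-\beta}/\theta$, and $\Lambda\to\infty$ as $\eta\to0$. There are at most $2^{2M+N}$ labeled degree sequences. For small $\eta$, the graphs with more than $\delta M$ weak edges therefore have total weight at most

$$2^{2M+N}M^{\beta M}e^{M\varphi_{\rm core}}\Lambda^{-\delta M}.\tag{8}$$

The same device shows that, for any probability vector $w$,

$$\sum_{|S|=k}\prod_{j\in S}(kw_j)^\beta\le\theta^{-k}\prod_j[1+\theta(kw_j)^\beta]\le e^{\psi k}.\tag{9}$$

If $\sum_{j>J}\xi_j\le\eta$, we may use $\theta\eta^{-\beta}$ in place of $\theta$. The $k$th term of $\Xi(\xi)$ is then at most $(e^\psi\eta^\beta)^k$ times a factor of polynomial growth coming from the first $J$ coordinates. Since $\eta$ is arbitrary, $\Xi$ is finite and continuous on the nonnegative sequences in $\ell^1$.

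*III. B) Graphs with a fixed number of hubs*

Suppose that each ordinary vertex is joined to a subset $S$ of $J$ hubs, and let $q$ be the empirical law of $S$. Write $k=|S|$, $y_j=q(j\in S)$ and $y=\sum_jy_j$. Define

$$W(q)=H(q)+\beta\,\mathbb E_q[k\ln k]+\beta\sum_jy_j\ln(y_j/y).$$

By Stirling's formula, the graphs of type $q$ with $m=(N-J)y$ edges have total weight

$$m^{\beta m}e^{NW(q)+o(N)}.\tag{10}$$

Let $P$ be the law of $k$, and let $r_{jk}=q(j\in S\mid k)$. Subadditivity gives $H(q)\le H(P)+\sum_{k,j}P_kh(r_{jk})$. Applying Eq. (5) with $r=r_{jk}$ and $s=ky_j/y$ and summing, we obtain

$$W(q)\le H(P)+y\psi\le H_0(y)+y\psi.\tag{11}$$

Here $H_0(y)=(1+y)\ln(1+y)-y\ln y$ is the largest entropy of a nonnegative integer variable with mean $y$.

The Gibbs variational inequality gives, for $w_j=y_j/y$ and every $t>0$,

$$W(q)\le\ln\Xi(tw)-\beta y\ln t.\tag{12}$$

Conversely, let $w$ be finite with more than $\rho$ nonzero entries. The infimum in Eq. (3) is then attained. At the minimizing $t$, the law

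$$q(S)=\Xi(tw)^{-1}\prod_{j\in S}(|S|tw_j)^\beta\tag{13}$$

has $y=\rho$. It satisfies $W(q)\ge\rho\varphi(w)$, because $\sum_jy_j\ln(y_j/\rho)\ge\sum_jy_j\ln w_j$.

An infinite $w$ is approximated by its normalized truncations. The infima converge, since the functions in Eq. (3) are convex in $\ln t$ and their limit diverges at both ends. A vector with at most $\rho$ nonzero entries has $\varphi(w)\le0$, as is seen by letting $t\to\infty$. Such vectors can be ignored, because a law supported on the empty and full sets gives $W=h(\rho/J)>0$ for $J>\rho$. Hence

$$\rho\,\varphi_{\rm star}=\sup\{W(q):J<\infty,\ y=\rho\}.\tag{14}$$

## IV. The free energy below T = 1

Let $f=\max(\varphi_{\rm star},\varphi_{\rm core})$. In this section we prove that *for every $\rho>0$ and $\beta>1$,*

$$\boxed{\ \ln Z=\beta M\ln M+Mf+o(M).\ }\tag{15}$$

*IV. A) Lower bound*

Equations (10) and (14) give the lower bound with $\varphi_{\rm star}$. We may take $J>\rho$ and change $o(N)$ neighbor sets to obtain exactly $M$ edges.

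For the core, place all edges on $n=\lceil\sqrt{2M/p}\rceil$ fixed vertices. There are $e^{Mh(p)/p+o(M)}$ such graphs. By convexity, each has $U\ge2M\ln(2M/n)=M\ln(2Mp)+o(M)$. This gives the lower bound with $\varphi_{\rm core}$.

*IV. B) Upper bound*

The *profile* of a graph is its decreasing degree sequence $k_1\ge k_2\ge\cdots$. Profiles are partitions of $2M$, so there are only $e^{O(\sqrt M)}$ of them. Call a sequence of profiles *relevant* if their weights are $Ze^{-o(M)}$. The heaviest profiles are relevant, and a typical graph has a profile of weight at least $Ze^{-M^{2/3}}$. It therefore suffices to study relevant sequences.

From any subsequence we can extract one along which $k_j/M\to w_j$ for every $j$. Any $J$ vertices have total degree at most $M+J^2$, so $x=\sum_jw_j\le1$.

Fix a small $\delta>0$, choose $J\ge1$ with $\sum_{j>J}w_j<\delta$, and put $L=2J/\delta$. Call the $J$ vertices of largest degree *hubs*, and the other vertices of degree at most $L$ *leaves*. Let $g_1$ consist of the hub–leaf edges, and let $g_2$ be the rest of the graph. Below, $o_\delta$ denotes a quantity that vanishes as $\delta\to0$.

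Choose $\eta$ so small that expression (8) is below $e^{-M}Z$. We may then discard the graphs with more than $\delta M$ weak edges. In the remaining graphs, $g_2$ has few edge ends at hubs and leaves:

- At the hubs it has at most $J(J+2M/L)=\delta M+J^2$ ends.
- Weak edges contribute at most $2\delta M$ ends at leaves.
- Any other edge of $g_2$ at a leaf leads to a non-hub of degree above $2M\eta/L$. There are at most $L/\eta$ such vertices, so their total degree is below $\delta M$ for large $N$.

In total there are at most $5\delta M$ such ends. At most $\delta M$ vertices are neither hubs nor leaves, so $g_2$ has at most $6\delta M$ nonisolated vertices. Its labeled degree sequence can thus be chosen in $e^{o_\delta M}$ ways.

The energy nearly splits between the two parts. If $k_i'$ denotes the degree in $g_2$, concavity of $h$ gives

$$U(g)-U(g_1)-U(g_2)=\sum_{\text{hubs, leaves}}k_i\,h(k_i'/k_i)\le2Mh(5\delta/2).$$

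We now sum over $g_1$ using Eq. (10), and over $g_2$ using Eq. (7). There are only polynomially many choices of hubs and types. Taking a limit point of the dominant type, we obtain a law $q_\delta$ with $x_\delta=y/\rho\le1$ and $\sum_{j\le J}|y_j/\rho-w_j|\le\delta$, such that

$$\limsup\frac{\ln Z-\beta M\ln M}{M}\le G(q_\delta)-(\beta-1)h(x_\delta)+o_\delta,\tag{16}$$

where

$$G(q)=\frac{W(q)}\rho+\left(1-\frac y\rho\right)\varphi_{\rm core}-h\!\left(\frac y\rho\right).$$

Appendix A shows that $G(q)\le f$ whenever $y\le\rho$. Letting $\delta\to0$ proves Eq. (15).

*IV. C) Typical structure*

The left side of Eq. (16) is now known to equal $f$, and $x_\delta\to x$. Hence $h(x)=0$, so $x$ is $0$ or $1$.

If $x=0$, Eqs. (11) and (16) give $f\le\varphi_{\rm core}$. If $x=1$, the normalized marginals of $q_\delta$ converge to $w$ in $\ell^1$. Equation (12) and the continuity of $\Xi$ then give $f\le\varphi(w)$.

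Consequently, *if $\varphi_{\rm star}>\varphi_{\rm core}$, the supremum of $\varphi(w)$ is attained, and the ordered degrees divided by $M$ approach the set of maximizers, coordinatewise and in probability.*

Suppose instead that $\varphi_{\rm core}>\varphi_{\rm star}$. Then $x=0$ and $k_{\max}=o(M)$. The decomposition above shows that a relevant profile has $o(M)$ nonzero entries, and hence $e^{o(M)}$ labelings. Equation (7) then forces $\Delta=o(M)$.

Outside any neighborhood of $p$, the difference between the two sides of Eq. (6) is at least a positive constant times $s$. Draw two vertices independently, with probabilities $k_i/2M$. The ordered pair $(i,j)$ has probability $s_{ij}/2M$, and the probability of $i=j$ tends to zero. Thus $s_{ij}\to p$ in probability. By independence, $k_i/\sqrt{2M}\to\sqrt p$ in probability as well.

Almost all edge ends therefore belong to vertices of degree $(1+o(1))\sqrt{2Mp}$. We conclude that *if $\varphi_{\rm core}>\varphi_{\rm star}$, a typical graph has a set of $(1+o(1))\sqrt{2M/p}$ vertices that spans $M-o(M)$ edges.* The density of this core tends to $p$, which is below one at every positive temperature.

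## V. Transitions between the condensed phases

*V. A) Equality of the hubs*

Assume $\varphi_{\rm star}>\varphi_{\rm core}$. Let $w$ be a maximizer with its zero entries removed, and let $t$ attain the infimum in Eq. (3). Under the law (13), let $\sigma_j$ be the indicator of $j\in S$, so that $y_j=\mathbb E\sigma_j$ and $k=\sum_j\sigma_j$.

For a bounded sequence $v$, put $\xi_j=tw_je^{\zeta v_j+b}$ and

$$\mathcal L(\zeta,b)=\ln\Xi(\xi)-\beta\rho\ln\sum_j\xi_j .$$

This function is smooth, and $\partial_b^2\mathcal L=\beta^2{\rm Var}\,k>0$. By optimality, $\min_b\mathcal L$ is maximal at $\zeta=0$. The first derivative gives $y_j=\rho w_j$. The mixed derivative vanishes when ${\rm Cov}(v\cdot\sigma,k)=0$, and for such $v$ the second derivative gives

$$\beta\,{\rm Var}(v\cdot\sigma)\le\sum_jv_j^2y_j-\frac1\rho\Big(\sum_jv_jy_j\Big)^2.\tag{17}$$

Exchanging hubs $i$ and $j$ in the sets that contain exactly one of them shows that

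$$\frac{y_i-\mathbb E\sigma_i\sigma_j}{y_j-\mathbb E\sigma_i\sigma_j}=\left(\frac{y_i}{y_j}\right)^\beta .$$

For $y_i\ne y_j$, this determines the pair correlation:

$$\mathbb E\sigma_i\sigma_j=K(y_i,y_j),\qquad K(y,z)=\frac{y^\beta z-z^\beta y}{y^\beta-z^\beta}.$$

By continuity, $K(y,y)=\gamma y$ with $\gamma=1-1/\beta$.

Put $R_y(X)=Xy^\beta/(1+Xy^\beta)$. By scaling, $\int_0^\infty R_y\,d\nu=y$ for $d\nu=CX^{-1-1/\beta}dX$ with a suitable $C>0$. Partial fractions then give $K(y,z)=\int R_yR_z\,d\nu$. The functions $R_y$ have distinct poles and are linearly independent, so $K$ is strictly positive definite.

Suppose that three hubs have distinct sizes. There is a nonzero $v$ supported on them with $\sum_jv_jy_j=0$ and ${\rm Cov}(v\cdot\sigma,k)=0$. For this vector,

$$\beta\,{\rm Var}(v\cdot\sigma)=\sum_jv_j^2y_j+\beta\sum_{i,j}v_iv_jK(y_i,y_j),$$

which contradicts Eq. (17). Thus *every maximizer has finitely many hubs, of at most two sizes.*

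Suppose that two sizes occur. For distinct hubs $i,j$ of the same size, the choice $v_i=-v_j=1$ in Eq. (17) gives $\mathbb E\sigma_i\sigma_j\ge K(y_i,y_i)$. Now choose $v\ne0$ constant on each size class, with ${\rm Cov}(v\cdot\sigma,k)=0$. Equation (17) yields

$$0<\sum_{i,j}v_iv_jK(y_i,y_j)\le\left(1-\frac1{\beta\rho}\right)\Big(\sum_jv_jy_j\Big)^2.\tag{18}$$

This is impossible for $\beta\rho\le1$. Appendix B shows that it is also impossible for $\beta\ge2$.

We conclude that *the hubs are equal if $T\ge\langle k\rangle/2$ or $T\le1/2$. In these ranges, and hence for all $T<1$ when $\langle k\rangle\le1$,*

$$\boxed{\ f=\max(\varphi_{\rm core},\varphi_1,\varphi_2,\dots).\ }\tag{19}$$

If $\varphi_a$ is the unique largest term, a typical graph has $a$ hubs of degree $(1+o(1))M/a$, and all other degrees are $o(M)$.

*V. B) An infinite cascade of first order transitions*

Let $\langle k\rangle<2$ and $\varepsilon=\beta-1\to0$. Rescaling $\mu$ in Eq. (4) gives $\varphi_a=-\varepsilon\ln a+\chi_a$, where

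$$\chi_a=\inf_\mu\left[\frac1\rho\ln\sum_{k\le a}\frac{k^{(1+\varepsilon)k}\mu^k}{k!}\prod_{i<k}\left(1-\frac ia\right)-\ln\mu\right].\tag{20}$$

We use the classical tree-function identity $\sum_kk^k(\tau e^{-\tau})^k/k!=1/(1-\tau)$ for $0\le\tau<1$. At $\varepsilon=0$ and $a=\infty$, the minimum lies at $\mu_0=\tau e^{-\tau}<1/e$, where $\tau/(1-\tau)^2=\rho$. Its value is

$$\varphi_\infty=\tau-\ln\tau-\frac{\ln(1-\tau)}\rho .$$

This decreases with $\rho$, and at $\rho=1$ it exceeds $1.82>1+\ln2$.

We have $\varphi_a(\beta)\le\varphi_a(1)<\varphi_\infty$, and $\varphi_a(1)\to\varphi_\infty$ as $a\to\infty$. By continuity in $\beta$, $\sup_a\varphi_a\to\varphi_\infty$ as $\varepsilon\to0$. For small $\varepsilon$ the stars therefore beat the core, Eq. (19) applies, and every optimal $a$ tends to infinity.

An optimal $a$ also satisfies $\varepsilon\ln a\to0$. Indeed, at $\mu=\mu_0$ the $k$th term of Eq. (4) is at most $(k^k\mu_0^k/k!)(k/a)^{\varepsilon k}$. If $\varepsilon\ln a$ stayed away from zero, dominated convergence would keep $\varphi_a$ away from $\varphi_\infty$.

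For $a^\varepsilon$ near one and $\mu$ near $\mu_0$, the terms of Eq. (20) are bounded by the geometric sequence $(e\mu a^\varepsilon)^k$. The Taylor remainders of $k^{\varepsilon k}$ and of the product introduce only factors of polynomial growth in $k$. The sum and its $\mu$-derivatives thus have uniform expansions in $1/a$ and $\varepsilon$. Since the limiting minimum is nondegenerate,

$$\chi_a=Q(1/a,\varepsilon)+O\big((1/a+\varepsilon)^4\big),$$

where $Q$ is a cubic polynomial. Likewise, $\partial_\beta\chi_a=\mathbb E[k\ln k]/\rho$ is affine in $(1/a,\varepsilon)$ up to a quadratic error.

The coefficient of $1/a$ in $Q$ is $-A$. Differentiating the tree-function identity twice gives

$$A=\frac{\mathbb E[k(k-1)]}{2\rho}=\frac{\rho(4-\tau)}2,$$

where the expectation uses the weights $k^k\mu_0^k/k!$.

With $\alpha=a\varepsilon$, the part of $\varphi_a$ that depends on $a$ is $-\varepsilon[\ln\alpha+(A+o(1))/\alpha]+O(\varepsilon^2)$. Hence every optimal $a$ has $\alpha\to A$. Uniformly for $A/2\le\alpha\le3A/2$, the expansions give

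$$\begin{aligned}
\varphi_{a+1}-\varphi_a&=(A-\alpha)a^{-2}+O(a^{-3}),\\
\partial_\beta(\varphi_{a+1}-\varphi_a)&=-a^{-1}+O(a^{-2}),\\
\varphi_{a+1}-2\varphi_a+\varphi_{a-1}&=(\alpha-2A)a^{-3}+O(a^{-4}).
\end{aligned}$$

By the first two lines, for large $a$ the functions $\varphi_a$ and $\varphi_{a+1}$ cross exactly once in this range, at some $\varepsilon_a\sim A/a$. By the third, $\varphi_a$ is strictly concave in $a$ there. It follows that $\varepsilon_a<\varepsilon_{a-1}$, and that $a$ is the unique optimum between these two values.

Since $\ln Z$ is convex in $\beta$, we have $\langle U\rangle=M\ln M+Mf'(\beta)+o(M)$ wherever $f'$ exists. The second line therefore gives the latent heat.

Setting $T_a=1/(1+\varepsilon_a)$, we have proved the following. *For $\langle k\rangle<2$ and every sufficiently large $a$, a typical graph has exactly $a$ equal hubs when $T_{a-1}<T<T_a$. Each $T_a$ is a first order transition, with latent heat $(1+o(1))/a$ per edge, and*

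$$\boxed{\ 1-T_a\sim\frac Aa,\qquad \Phi_k\sim\frac{1-T}{A}\quad(T\uparrow1).\ }\tag{21}$$

At large average degree, the stars are absent just below $T=1$. The $k$th term of $\Xi(tw)$ is at most $(k^kt^k/k!)^\beta$, which is at most $k^kt^k/k!$ for $t=\mu_0$. Hence $\varphi_{\rm star}\to\varphi_\infty$ as $\beta\to1$, for every $\rho$. The equation $\varphi_\infty=1+\ln2$ has the root $\langle k\rangle_*\approx2.68$. *The phase just below $T=1$ consists of stars for $\langle k\rangle<\langle k\rangle_*$, and is the dense core for $\langle k\rangle>\langle k\rangle_*$.*

*V. C) The transition to the dense core*

Let $\langle k\rangle\le1$. At $\rho=1/2$, take two hubs and give each nonempty subset probability $1/8$. Equation (14) and monotonicity in $\rho$ give $\varphi_{\rm star}\ge2.14-0.35\beta$. This line lies above the convex function $\varphi_{\rm core}$ at $\beta=1$ and at $\beta=2\ln2$, and hence between them.

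For $\beta>2\ln2$ we have $p>1/2$. There $\varphi_{\rm core}$ increases strictly and without bound, whereas $\varphi_{\rm star}$ does not increase. Thus *there is exactly one transition between stars and the core, at a temperature $T_{\rm core}<1/(2\ln2)$. It is of first order*, since $f'$ jumps by at least $\ln(2p)$.

Consider $\langle k\rangle=1/2$, the value simulated in Ref. [3]. Here $\varphi_1=4h(1/4)\approx2.249$, which exceeds $\varphi_{\rm core}(3)\approx2.135$. For $\beta\ge3$ we have $e^\psi<1.06$. Taking $\mu=1/4$ in Eq. (4) and using Eq. (9), we find for all $a\ge2$

$$\varphi_a\le4\ln\Big(1+\tfrac1{16}+\sum_{k\ge2}0.265^k\Big)+\ln4<2 .$$

The core therefore takes over from a single star, at the solution of $\varphi_{\rm core}=4h(1/4)$. This gives $T_{\rm core}\approx0.315$ and $p\approx0.95$. The hysteresis reported in Ref. [3] at $T\approx0.5$–$0.6$ lies in a range where the limiting equilibrium state still consists of stars.

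## VI. The critical window

We now set $\beta=1+\lambda/\ln M$ with fixed $\lambda\ge0$. Let $\tilde\tau\in(0,1)$ solve $\tilde\tau/(1-\tilde\tau)^2=2\rho$, and define

$$\lambda_c=\tilde\tau-1-\ln\tilde\tau,\qquad \omega_k=\frac{k^ke^{-k}}{k!},\qquad P^*_k=(1-\tilde\tau)\,\omega_ke^{-\lambda_ck}.$$

The law $P^*$ has mean $2\rho$. It is the grand canonical degree distribution of Refs. [2,3] at $T=1$. We determine how far below $T=1$ it remains valid.

Let $D$ denote relative entropy, and put $\ell=2\rho\lambda_c-\ln(1-\tilde\tau)$. Every law $P$ with mean $m$ satisfies

$$H(P)+\sum_kP_k\ln\omega_k=\ell-\lambda_c(2\rho-m)-D(P\|P^*).$$

Accordingly, we study

$$z_N(\lambda)=\frac1N\ln\frac{Z}{(2M-1)!!\,e^{2M}}-\ell .$$

A labeled degree sequence has at most $(2M-1)!!/\prod_ik_i!$ realizations. Take relevant profiles whose empirical laws converge to $P$, of mean $m\le2\rho$. Their entropies and averages of $\ln\omega_k$ converge, because their means are bounded. Since $k_i\le M$, we also have $\limsup U/(N\ln M)\le2\rho-m$. Along this sequence,

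$$\limsup z_N\le(\lambda-\lambda_c)(2\rho-m)-D(P\|P^*).\tag{22}$$

For a lower bound, take $x\in[0,1)$ and a law $P$ on $\{0,\dots,L\}$ with mean $\rho(2-x)$. Reserve $a$ hubs, and give the other vertices degrees with empirical law tending to $P$.

Select $xM$ of their $(2-x)M$ edge ends and attach them to hubs. For each selection this can be done without double edges in at least $(a-L)^{xM}$ ways. Then pair the remaining ends. For bounded degrees, the fraction of pairings that give a simple graph stays bounded away from zero [12].

Each graph arises at most $\prod k_i!$ times, where the product runs over non-hubs. By convexity, the hubs contribute at least $xM\ln(xM/a)$ to $U$. Applying Stirling's formula and then letting $a\to\infty$ gives

$$\liminf z_N\ge(\lambda-\lambda_c)\rho x-D(P\|P^*)-\rho I(x),\tag{23}$$

where

$$I(x)=(1-x)\ln(1-x)-(2-x)\ln(1-x/2)=x^2/4+O(x^3).$$

By approximation, Eq. (23) also holds for exponential tilts of $P^*$.

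The choice $x=0$, $P=P^*$ gives $\liminf z_N\ge0$. For $\lambda\le\lambda_c$, Eq. (22) then forces $P=P^*$ and $m=2\rho$. Thus *for $\lambda\le\lambda_c$, the degree distribution converges in probability to $P^*$, and typically $U=o(M\ln M)$.*

The minimum of $D(P\|P^*)$ at mean $m$ is the Cramér rate function of $P^*$. On $[0,2\rho]$ it lies between two positive multiples of $(2\rho-m)^2$. For $\lambda$ slightly above $\lambda_c$, Eqs. (22) and (23) therefore place $z_N$ asymptotically between two positive multiples of $(\lambda-\lambda_c)^2$.

The function $z_N$ is convex, with $z_N'=\langle U\rangle/(N\ln M)$ and $z_N(\lambda_c)\to0$. Comparing its derivative with chords gives constants $C_1,C_2>0$ such that, for each such $\lambda$ and all large $N$,

$$C_1(\lambda-\lambda_c)\le\frac{\langle U\rangle}{M\ln M}\le C_2(\lambda-\lambda_c).$$

Hence *condensation begins continuously, with exponent one, at $1/T=1+\lambda_c/\ln M$.* For $\langle k\rangle=1/2$, we have $\tilde\tau=2-\sqrt3$ and $\lambda_c\approx0.585$. This establishes a downward finite size shift of the transition, which Ref. [3] had assumed, and gives its leading term.

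## VII. Summary

We determined the free energy of the $k\ln k$ ensemble to order $M$ for all $T<1$ and all average degrees. Away from coexistence, a typical graph consists either of finitely many stars or of a core with density $p=1-e^{-p/T}$. For $\langle k\rangle<2$, the stars go through infinitely many first order transitions as $T$ approaches one, and $\Phi_k$ vanishes linearly. For $\langle k\rangle\le1$, Eq. (19) gives the whole condensed phase diagram, with a single transition to the core.

Two questions remain open. For $1/2<T<\min(1,\langle k\rangle/2)$, a range that exists only when $\langle k\rangle>1$, Eq. (15) holds but we have not excluded hubs of two different sizes. Also, all our results concern equilibrium, so they do not describe the transient scale-free graphs or the hysteresis seen under rewiring.

## Appendix A

We prove that $G(q)\le f$ for $y\le\rho$. For fixed $J$, the function $G$ is continuous on a compact set. It equals $\varphi_{\rm core}$ at $y=0$, and it is at most $\varphi_{\rm star}$ at $y=\rho$. Suppose that a maximum has $x=y/\rho\in(0,1)$.

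Let $V={\rm Var}_q\,k$, and perturb $q(S)$ to $q(S)[1+\zeta(|S|-y)]$. At $\zeta=0$, the second derivative of $H(q)$ is $-V$, and that of $-\rho h(y/\rho)$ is $V^2/[y(1-x)]$. The term $\sum_jy_j\ln(y_j/y)$ is convex, and the remaining terms of $\rho G$ are linear. Maximality therefore requires

$$V\le y(1-x).$$

Since $k^2\ge k$, we also have $V\ge y(1-y)$. Hence $y\ge x$, that is, $\rho\ge1$.

By Eq. (11), it now suffices to prove

$$H(P)<\rho h(x)+y\ln2,\tag{A1}$$

because this gives $G<x(\psi+\ln2)+(1-x)\varphi_{\rm core}\le\varphi_{\rm core}$.

First suppose that $y\ge1$ or $x\ge2/3$. An integer variable satisfies $H(P)\le\frac12\ln[2\pi e(V+1/12)]$ [13], and this is at most $\pi(V+1/12)$. Moreover, $h(x)\ge(4\ln2)\,x(1-x)$ [14]. The right side of (A1) minus its left side is therefore at least

$$y\,[0.693-0.372(1-x)]-0.262 .$$

This is positive when $y\ge1$, and also when $y\ge x\ge2/3$.

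Now suppose that $y<1$ and $x<2/3$. Then

$$\mathbb E\ln k!\le\mathbb E[k(k-1)]\le y(y-x)=y^2(1-1/\rho)\le y\ln\rho .$$

Comparison with the Poisson law of mean $y$ gives

$$H(P)\le y-y\ln y+\mathbb E\ln k!\le y(1-\ln x).$$

Since $\rho h(x)\ge y(1-x-\ln x)$, we obtain $H(P)-\rho h(x)\le xy<y\ln2$. This proves (A1).

## Appendix B

We exclude Eq. (18) when $\beta\ge2$ and $\varphi_{\rm star}>\varphi_{\rm core}$.

Equations (11) and (14) give $H_0(\rho)>\beta\rho\ln2$. The ratio $H_0(\rho)/\rho$ is decreasing and equals $2\ln2$ at $\rho=1$, so $\rho<1$. Then $H_0(\rho)<2\ln2$, and hence $\beta\rho<2$.

Write the two sizes as $y_1=se^u$ and $y_2=se^{-u}$, with $u>0$. The matrix $\kappa_{ij}=K(y_i,y_j)/(y_iy_j)$ is

$$\kappa=\frac\gamma s\begin{pmatrix}e^{-u}&r\\ r&e^u\end{pmatrix},\qquad r=\frac{\sinh[(\beta-1)u]}{\gamma\sinh(\beta u)} .$$

The inequality $r\cosh u\le1$ is equivalent to $\beta\sinh[(\beta-2)u]\le(\beta-2)\sinh(\beta u)$. The latter holds for $\beta\ge2$ by convexity of $\sinh$.

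Subtract $\kappa_{12}/2$ from every entry of $\kappa$. The resulting matrix has a positive lower diagonal entry and determinant $(\gamma/s)^2(1-r\cosh u)\ge0$. It is therefore positive semidefinite.

Since $k\ln k$ is convex, the law (13) satisfies $q(S\cup S')q(S\cap S')\ge q(S)q(S')$. By the FKG inequality [15], increasing functions are nonnegatively correlated under such a law. Thus $\kappa_{12}\ge1$.

Let $B_1$ and $B_2$ be the sums of $v_jy_j$ over the two size classes. The middle expression in Eq. (18) equals $B^{\mathsf T}\kappa B$, which is at least $(B_1+B_2)^2/2$. This contradicts Eq. (18), because $1-1/(\beta\rho)<1/2$.
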